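\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\CPE}{\mathit{CPE}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Continuous Graph Permutation Entropy is Universal: Approximation Theorems and Optimal Rates for Ordinal Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuous Graph Permutation Entropy ($\CPE_G$) weights the ordinal patterns of a graph signal by a statistic of their amplitudes, taken after an increasing activation function. Its authors asked for a universal approximation theorem for it. Here, we prove one without changing its definition. With the variance as the statistic and unit delay, linear combinations of $\CPE_G$ values approximate every continuous isomorphism-invariant function of a connected graph with $3$ to $N$ nodes and a signal on it. The approximation holds in $L^p$, and uniformly on compact sets that avoid finitely many hyperplanes. For Lipschitz targets, $n$ activations chosen in advance give $L^1$ error $O(n^{-1/N})$, and no $n$ fixed features of any kind give a better order. With a nonlinear readout, one activation is enough. With the mean as the statistic, linear combinations are universal on almost all graphs and fail on an explicit graph with 13 nodes, while sign-changing activations and a nonlinear readout restore universality on every connected graph. The results extend to time series, up to time reversal.
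\end{abstract}

\textbf{An entropy compresses a whole signal into one number, so it appears to discard most of the data. This work shows that, as the activation function varies, the continuous permutation entropy of a typical graph signal determines both the signal and the graph. Weighted sums of such entropies can stand in for any continuous measurement that does not depend on how the nodes are numbered. This gives Ordinal Deep Learning the basic guarantee that classical neural networks have.}

\section{Introduction}

\IEEEPARstart{P}{ermutation} entropy (PE) \cite{BP} measures the irregularity of a time series from the orderings of its consecutive values. Its graph version $PE_G$ \cite{FTE} orders the averages of a signal over walks of increasing length. Both ignore amplitudes, and several variants bring them back as weights on the patterns \cite{WPE,AAPE,GWPE}. Zanin \cite{Zanin} made the patterns themselves trainable, linking ordinal analysis to deep learning.

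Roy et al.\ \cite{Roy} combined these lines of work in $\CPE_G$, whose weights depend on a freely chosen increasing function, the ordinal activation function. They proved that $\CPE_G$ contains $PE_G$ as a special case and supported its advantage by experiments. They left open an analogue of the universal approximation theorem \cite{Cybenko}. Later work has introduced further graph entropies \cite{Lei} and ordinal learning architectures \cite{Potratzki}. To our knowledge, no such theorem has been proved for $\CPE_G$ or for any other weighted permutation entropy.

Here, we prove that theorem. We treat one value of $\CPE_G$ as a neuron and show that a single layer of such neurons with a linear output is universal (Theorem~\ref{th:main}). We also find the optimal order of the error for a fixed layer and Lipschitz targets (Proposition~\ref{pr:lower}).

Universality is well studied for graph neural networks. It is known for networks with higher-order tensors \cite{KP}, and for message passing with random node features \cite{Abboud}, where rates have recently been obtained \cite{Gonon}. One-dimensional features with analytic activations already match the Weisfeiler--Leman test \cite{Amir,Bravo}. These results use trainable maps on node features whose outputs can be summed or multiplied freely. A $\CPE_G$ neuron has only one monotone scalar function to train, and its pattern weights are normalised and collapsed into an entropy before any output is seen.

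Here, we show that this collapse can be undone. The entropy contains the logarithm of the total weight, and analytic continuation in the activation separates that term from all the others. The total weight then identifies the signal. Singularities were used to identify ordinary neural networks by Fefferman \cite{Fefferman}, and the use of generic signal values to tell nodes apart is the idea behind \cite{Abboud}.

Roy et al.\ propose both the mean and the variance as statistics, and use the mean in their experiments. Here, we show that the two differ in expressive power, as summarised in Table~\ref{tab:summary}.

\begin{table}[h]
\centering
\caption{Universality for isomorphism-invariant targets on connected unweighted graphs with at least three nodes and delay $L=1$.}
\label{tab:summary}
\begin{tabular}{lll}
\toprule
Statistic & Readout & Universal on \\
\midrule
Variance & linear & all graphs \\
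Variance & nonlinear, one neuron & all graphs \\
Mean & linear & almost all, not all \\
Mean & nonlinear, one neuron & almost all, not all \\
Mean & nonlinear, several neurons & all graphs \\
\bottomrule
\end{tabular}
\end{table}

\section{Methods}

\subsection{Background and Motivation}

We begin with notation. Let $G=(V,E,\mathbf A)$ be a finite graph without loops, possibly directed or with positive edge weights. Fix an embedding dimension $m\ge2$ and a delay $L\ge1$. Let $V^*$ be the set of nodes at which a walk of length $(m-1)L$ starts.

For $i\in V^*$ and $0\le k<m$, let $\lambda_{i,k}$ be row $i$ of $\mathbf A^{kL}$ divided by its sum. It is a probability vector, and $\lambda_{i,0}$ is the unit vector $e_i$. We call these vectors the \emph{forms} of $G$ and write $\Lambda_G$ for the set of distinct forms. For a vector $\lambda$ with entries $\lambda[j]$ and a signal $x\in\R^V$, put $\lambda(x)=\sum_j\lambda[j]x_j$. The embedding vector of node $i$ is
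\[
\mathbf y_i=\big(\lambda_{i,0}(x),\dots,\lambda_{i,m-1}(x)\big).
\]
This is the embedding of \cite{FTE,Roy}, with each neighbour counted once per walk. On a directed path it is the usual delay embedding of a time series.

\begin{definition}[Continuous Graph Permutation Entropy \cite{Roy}]
An activation is a continuous, strictly increasing function $\rho:\R\to\R$. Let the statistic $T$ be the mean or the variance of $m$ numbers.
\begin{enumerate}
\item The pattern of $i\in V^*$ is the permutation that sorts $\mathbf y_i$, with ties broken by position.
\item The weight of $i$ is $|T(\rho(\mathbf y_i))|$, where $\rho$ acts on each entry.
\item $Z_\pi$ is the sum of the weights of the nodes with pattern $\pi$, and $S=\sum_\pi Z_\pi$ is the total weight.
\item For the input $z=(G,x)$, we set $\CPE(z;\rho)=H(Z)$, where
\begin{equation}\label{eq:H}
H(Z)=\frac1{\ln m!}\Big(\ln S-\sum_{\pi:Z_\pi\ne0}\frac{Z_\pi}{S}\ln Z_\pi\Big)
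\end{equation}
is the normalised Shannon entropy of $Z/S$. If $S=0$, the value is $0$.
\end{enumerate}
\end{definition}

We do not apply the optional $z$-score step of \cite{Roy}.

\begin{definition}[Ordinal network]
An ordinal network with $n$ neurons is a function
\[
g(z)=\sum_{r=1}^n a_r\,\CPE(z;\rho_r),\qquad a_r\in\R,
\]
where $m$, $L$ and $T$ are the same for all neurons.
\end{definition}

\subsection{Inputs and Targets}

\begin{definition}[Admissible graph]
A graph is admissible if:
\begin{enumerate}
\item[(A1)] every unit vector $e_j$, $j\in V$, is a form;
\item[(A2)] at no node are all $m$ forms equal;
\item[(A3)] some form occurs at exactly one node.
\end{enumerate}
\end{definition}

Proposition~\ref{pr:var} verifies these conditions for connected graphs and time series. Fix a finite family $\mathcal G$ of admissible graphs with at most $N$ nodes. The input space is
\[
\mathcal X=\{(G,x):G\in\mathcal G,\ x\in[0,1]^{V(G)}\},
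\]
a disjoint union of cubes, with Lebesgue measure normalised to total mass one. Let $\Omega\subset\mathcal X$ be the set of inputs on which at least two patterns occur. Every neuron is zero outside $\Omega$, so we approximate on $\Omega$.

A bijection of nodes $\sigma:V(G')\to V(G)$ acts on forms by $\sigma\lambda=\sum_j\lambda[j]e_{\sigma(j)}$, so that $(\sigma\lambda)(x)=\lambda(x\circ\sigma)$.

\begin{definition}[Profiles and invariant targets]
The mean profile of $G$ is
\[
w(\lambda)=\#\{(i,k):\lambda_{i,k}=\lambda\}.
\]
Its variance profile is, for $\lambda\ne\lambda'$,
\[
w(\lambda,\lambda')=\#\{(i,k,l):\lambda_{i,k}=\lambda,\ \lambda_{i,l}=\lambda'\}.
\]
A bijection $\sigma:V(G')\to V(G)$ is a $T$-equivalence if it maps $\Lambda_{G'}$ onto $\Lambda_G$ and carries the $T$-profile of $G'$ to a positive multiple of that of $G$. A function $F:\mathcal X\to\R$ is $T$-invariant if $F(G',x\circ\sigma)=F(G,x)$ for every $T$-equivalence between members of $\mathcal G$.
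\end{definition}

We will see that in the main cases the equivalences are exactly the graph isomorphisms. We write $\omega_F(h)$ for the supremum of $|F(G,x)-F(G,x')|$ over $G\in\mathcal G$ and $\|x-x'\|_\infty\le h$.

\begin{definition}[Exceptional set]
The exceptional vectors of $G\in\mathcal G$ are the non-zero vectors of the following two kinds:
\begin{enumerate}
\item $\lambda-\lambda'$, with $\lambda,\lambda'\in\Lambda_G$;
\item $\tau(\lambda)-\sum_j\lambda[j]\,\tau(e_j)$, where $G'\in\mathcal G$, $\lambda\in\Lambda_{G'}$, and $\tau:\Lambda_{G'}\to\Lambda_G$ is a bijection.
\end{enumerate}
The exceptional set $\mathcal E$ consists of the inputs $(G,x)$ with $\varepsilon(x)=0$ for some exceptional vector $\varepsilon$ of $G$.
\end{definition}

Thus $\mathcal E$ lies in finitely many hyperplanes, and it depends only on $\mathcal G$, $m$ and $L$.

\subsection{Staircase Activations}

Thresholds $0<\theta_1<\dots<\theta_{B-1}<1$ cut $[0,1]$ into $B$ bins. Let $h$ be an upper bound on their lengths. For heights $u_1<\dots<u_B$ and $\eta>0$, define
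\[
\rho_{u,\eta}(t)=u_1+\sum_{b=1}^{B-1}\frac{u_{b+1}-u_b}{1+e^{-(t-\theta_b)/\eta}}+\eta t .
\]
This is a smooth activation. If $t$ lies in bin $b$ and is not a threshold, then
\begin{equation}\label{eq:stair}
\rho_{u,\eta}(t)=u_b+\eta t+o(\eta)\qquad(\eta\to0).
\end{equation}
Unless stated otherwise, $u$ lies in the open convex set
\[
U=\{u\in\R^B:0<u_1<\dots<u_B\},
\]
so that $\rho_{u,\eta}$ is positive on $[0,1]$.

An input in $\Omega\setminus\mathcal E$ is \emph{regular} if no value $\lambda(x)$, $\lambda\in\Lambda_G$, is a threshold. Its \emph{configuration} $c$ records the graph, the bin $b(\lambda)$ of each value $\lambda(x)$, and the pattern of each node.

Replace each entry of each embedding vector by the height of its bin. The pattern weights become polynomials $Z_{c,\pi}(u)$ on $U$. They are linear for the mean and positive semidefinite quadratic for the variance, and each is either zero or positive on $U$. For the two statistics their total is, respectively,
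\begin{align}
S_c(u)&=\frac1m\sum_{\lambda}w(\lambda)\,u_{b(\lambda)},\label{eq:Smean}\\
S_c(u)&=\frac1{m^2}\sum_{\{\lambda,\lambda'\}}w(\lambda,\lambda')\big(u_{b(\lambda)}-u_{b(\lambda')}\big)^2 .\label{eq:Svar}
\end{align}
We normalise the variance by $1/m$; this choice does not affect the entropy.

As an example, take the undirected path on three nodes with $m=2$, $L=1$ and $x=(0.1,0.5,0.7)$. The embedding vectors are $(0.1,0.5)$, $(0.5,0.4)$ and $(0.7,0.5)$. Give the values $0.1,0.4,0.5,0.7$ the heights $u_1,\dots,u_4$. With the variance,
\[
4Z_{12}=(u_1-u_3)^2,\quad 4Z_{21}=(u_2-u_3)^2+(u_3-u_4)^2 .
\]
The total shows which bins are occupied and which of them share a node.

Put $\Phi_c(u)=H(Z_c(u))$ if $S_c$ is not the zero polynomial, and $\Phi_c=1$ otherwise.

\begin{lemma}\label{le:limit}
Let $z$ be regular with configuration $c$, and let $u\in U$. As $\eta\to0$, $\CPE(z;\rho_{u,\eta})$ tends to $\Phi_c(u)$ if $S_c\ne0$. If $S_c=0$, it tends to $\CPE(z;\mathrm{id})$, which does not depend on $u$.
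\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:stair} and the continuity of $H$. If $S_c=0$, then $T$ is the variance and each embedding vector lies within one bin. By \eqref{eq:stair}, node $i$ has weight $\eta^2T(\mathbf y_i)+o(\eta^2)$. Here $T(\mathbf y_i)>0$, by (A2) and $z\notin\mathcal E$. The factor $\eta^2$ cancels in $H$.
\end{proof}

\subsection{Isolating the Total Weight}

The next lemma is the central step. We write $f\propto f'$ if $f$ is a positive multiple of $f'$.

\begin{lemma}\label{le:iso}
Let $D\subset\R^B$ be open and non-empty, and let $\mathcal C$ be a finite set. For $c\in\mathcal C$ and each pattern $\pi$, let $Z_{c,\pi}$ be zero or positive on $D$. Suppose these functions are all linear forms, or all positive semidefinite quadratic forms. Define $S_c=\sum_\pi Z_{c,\pi}$ and $\Phi_c$ as above. For $S_c\ne0$, define the constant
\[
q_c=\sum_{\pi:\,Z_{c,\pi}\propto S_c}Z_{c,\pi}/S_c\in[0,1].
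\]
For each non-zero total $Q$, put $\chi_Q(c)=1-q_c$ if $S_c\propto Q$, and $\chi_Q(c)=0$ otherwise.

Then there are $n\le|\mathcal C|$ points $u^{(r)}\in D$ and real numbers $a_{Q,r}$ such that
\begin{equation}\label{eq:interp}
\sum_{r=1}^n a_{Q,r}\,\Phi_c(u^{(r)})=\chi_Q(c)\quad\text{for all }Q\text{ and }c .
\end{equation}
\end{lemma}

\begin{proof}
Let $W\subset\R^{\mathcal C}$ be the span of the vectors $(\Phi_c(u))_c$, $u\in D$, and choose the points $u^{(r)}$ to give a basis. We need $\chi_Q\in W$. By duality, it suffices to show that
\begin{equation}\label{eq:rel}
\sum_c\gamma_c\Phi_c=0\ \text{ on }D
\end{equation}
implies $\sum_c\gamma_c\chi_Q(c)=0$.

Let $\mathcal F$ be the set of non-zero polynomials among the $Z_{c,\pi}$ and $S_c$. Any two non-proportional members of $\mathcal F$ are coprime over $\R$. This is clear for linear forms. If a non-zero positive semidefinite quadratic form has a real linear factor $\ell$, then it is a multiple of $\ell^2$, since otherwise it would change sign. So two such forms with a common factor are proportional.

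Fix $v\in D$. For $f\in\mathcal F$, the polynomial $s\mapsto f(u+sv)$ is non-constant, with leading coefficient $f(v)>0$. For coprime $f$ and $f'$, Gauss's lemma shows that the resultant of these polynomials in $s$ is a non-zero polynomial in $u$. Choose $u\in D$ at which none of these finitely many resultants vanishes. On the line $u+sv$, non-proportional members of $\mathcal F$ then have no common complex root.

Let $s_*$ be a root of $Q$ on this line, with multiplicity $d$. By \eqref{eq:H}, relation \eqref{eq:rel} is an identity between analytic functions of $s$ near $0$, built from rational functions and the logarithms $\ln f$. Continue it along a loop that starts at $0$, winds once around $s_*$, and has winding number zero around every other root of a member of $\mathcal F$. The rational functions return to themselves. The function $\ln f$ increases by $2\pi\mathrm i\,d$ if $f\propto Q$, and is unchanged otherwise. Subtracting the original identity gives
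\[
\sum_{c:\,S_c\propto Q}\gamma_c(1-q_c)
=\sum_{\substack{c:\,S_c\not\propto Q\\ S_c\ne0}}\gamma_c\sum_{\pi:\,Z_{c,\pi}\propto Q}\frac{Z_{c,\pi}}{S_c}
\]
as rational functions of $s$. At $s=s_*$, every numerator on the right vanishes and no denominator does. The left side is the constant $\sum_c\gamma_c\chi_Q(c)$, which is therefore zero.
\end{proof}

\subsection{Recovering the Input from the Total Weight}

A regular input $(G,x)$ is \emph{resolved} if $|\varepsilon(x)|>2h$ for every exceptional vector $\varepsilon$ of $G$. Let $\Omega_h$ be the set of resolved inputs. For such an input, distinct forms fall in distinct bins.

\begin{lemma}\label{le:rigid}
Let $(G,x)$ and $(G',x')$ be resolved, with configurations $c$ and $c'$.
\begin{enumerate}
\item We have $S_c\ne0$ and $q_c=0$.
\item If $S_{c'}\propto S_c$, there is a $T$-equivalence $\sigma:V(G')\to V(G)$ with $\|x'-x\circ\sigma\|_\infty\le h$.
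\end{enumerate}
\end{lemma}

\begin{proof}
1) By (A2), every node has a non-zero weight polynomial, which depends on the height of each of its bins. Let $u_*$ be the height belonging to the form in (A3), and let $\pi_*$ be the pattern of its node. Then $Z_{c,\pi_*}$ and $S_c$ depend on $u_*$, and no other $Z_{c,\pi}$ does. Hence $Z_{c,\pi}\not\propto S_c$ for $\pi\ne\pi_*$. The difference $S_c-Z_{c,\pi_*}$ is non-zero, because two patterns occur, and it does not depend on $u_*$. So it is not a multiple of $S_c$, and neither is $Z_{c,\pi_*}$.

2) The total depends on exactly the heights of the occupied bins, so both inputs occupy the same bins. Matching forms by bin gives a bijection $\tau:\Lambda_{G'}\to\Lambda_G$ with $|\lambda(x')-\tau(\lambda)(x)|\le h$. Since $\lambda$ is a probability vector and $\lambda(x')=\sum_j\lambda[j]\,e_j(x')$,
\[
\Big|\tau(\lambda)(x)-\sum_j\lambda[j]\,\tau(e_j)(x)\Big|\le2h .
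\]
As $(G,x)$ is resolved, the vector $\tau(\lambda)-\sum_j\lambda[j]\tau(e_j)$ cannot be exceptional, so it is zero. Thus $\tau$ extends to a linear map. The same argument applies to $\tau^{-1}$. By (A1), the two linear maps are inverse to each other.

The convex hulls of $\Lambda_{G'}$ and $\Lambda_G$ are the probability simplices, and $\tau$ maps one onto the other. It therefore maps vertices to vertices, so $\tau(e_j)=e_{\sigma(j)}$ for a bijection $\sigma$ of nodes. This gives $|x'_j-x_{\sigma(j)}|\le h$ and $\tau(\lambda)=\sigma\lambda$. Comparing the coefficients in \eqref{eq:Smean}, or the mixed coefficients in \eqref{eq:Svar}, shows that $\sigma$ is a $T$-equivalence.
\end{proof}

\section{Results}

\subsection{Linear combinations of $\CPE_G$ values are universal}

\begin{theorem}[Universal approximation]\label{th:main}
Let $T$ be the mean or the variance, and let $F:\mathcal X\to\R$ be continuous and $T$-invariant.
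\begin{enumerate}
\item Let $\mu$ be a finite Borel measure on $\Omega$ that gives no mass to $\mathcal E$, and let $1\le p<\infty$. Then $F$ is a limit of ordinal networks in $L^p(\mu)$.
\item On every compact subset of $\Omega\setminus\mathcal E$, $F$ is a uniform limit of ordinal networks.
\item For every $n$ there are activations $\rho_1,\dots,\rho_n$, independent of $F$, such that some network $g$ built from them satisfies
\[
\|F-g\|_{L^1(\Omega)}\le\omega_F\big(Cn^{-1/N}\big)+Cn^{-1/N}\|F\|_\infty .
\]
The constant $C$ depends only on $\mathcal G$, $m$ and $L$.
\end{enumerate}
All the activations can be taken smooth and positive on $[0,1]$.
\end{theorem}

\begin{proof}
1) Fix $h>0$. The law of each $\lambda(x)$ under $\mu$ has at most countably many atoms. We may therefore choose bins of length at most $h$ for which $\mu$-almost every input is regular.

Apply Lemma~\ref{le:iso} with $D=U$ to the set $\mathcal C$ of all configurations of regular inputs, and put
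\[
g_{Q,\eta}(z)=\sum_r a_{Q,r}\,\CPE(z;\rho_{u^{(r)},\eta}).
\]
Let $z$ be regular with configuration $c(z)$. We claim that $g_{Q,\eta}(z)\to\chi_Q(c(z))$ as $\eta\to0$. If $S_{c(z)}\ne0$, this follows from Lemma~\ref{le:limit} and \eqref{eq:interp}. If $S_{c(z)}=0$, then \eqref{eq:interp} reads $\sum_ra_{Q,r}=0$. All neurons have the same limit in this case, so the claim holds again.

Choose one total $Q$ from each proportionality class that arises from resolved inputs, together with a resolved input $z_Q$ having that total. Neurons take values in $[0,1]$, so by bounded convergence we can fix $\eta$ with
\[
\sum_Q\big\|g_{Q,\eta}-\chi_Q(c(\cdot))\big\|_{L^p(\mu)}\le h .
\]
None of these choices involves $F$. Define
\[
g=\sum_QF(z_Q)\,g_{Q,\eta},\qquad \Psi=\sum_QF(z_Q)\,\chi_Q(c(\cdot)).
\]
Then $g$ is a network with at most $|\mathcal C|$ neurons, and $\|g-\Psi\|_{L^p(\mu)}\le h\|F\|_\infty$.

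At any regular input, at most one term of $\Psi$ is non-zero, so $|\Psi|\le\|F\|_\infty$. At a resolved input $z$, Lemma~\ref{le:rigid}(1) gives $\Psi(z)=F(z_Q)$ for the $Q$ with $S_{c(z)}\propto Q$. Lemma~\ref{le:rigid}(2) and the invariance of $F$ give $|F(z_Q)-F(z)|\le\omega_F(h)$. Hence
\begin{multline}\label{eq:err}
\|F-g\|_{L^p(\mu)}\le\omega_F(h)\,\mu(\Omega)^{1/p}\\
+\big(2\mu(\Omega\setminus\Omega_h)^{1/p}+h\big)\|F\|_\infty .
\end{multline}
As $h\to0$, the slabs $\{|\varepsilon(x)|\le2h\}$ shrink to $\mathcal E$, so $\mu(\Omega\setminus\Omega_h)\to0$. The right side of \eqref{eq:err} tends to zero.

2) Let $K\subset\Omega\setminus\mathcal E$ be compact. On $K$ the patterns are locally constant, and the total weight is positive for every positive activation. The corresponding neurons are therefore continuous on $K$. Suppose that $F$ is not in their closed span. By the Hahn--Banach and Riesz theorems, as in \cite{Cybenko}, some finite signed measure $\nu$ on $K$ annihilates all of them but not $F$. Part 1 with $\mu=|\nu|$ and $p=1$ gives $\int F\,d\nu=0$, a contradiction.

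3) Take Lebesgue measure, $p=1$, and $B$ equal bins, so that $h=1/B$. Each slab has measure $O(h)$, so \eqref{eq:err} is at most $\omega_F(h)+C_1h\|F\|_\infty$.

For each graph, the configuration is constant on every region cut out by the hyperplanes $\lambda(x)=\theta_b$ and $\lambda(x)=\lambda'(x)$. There are $O(B)$ of these hyperplanes. Since $M$ hyperplanes cut $\R^N$ into at most $(M+1)^N$ regions, we get $|\mathcal C|\le C_2B^N$. For $n\ge C_2$, take $B=\lfloor(n/C_2)^{1/N}\rfloor$. For smaller $n$, take $g=0$ and enlarge $C$.
\end{proof}

\subsection{The rate cannot be improved}

Let $\mathrm{Lip}$ be the set of $T$-invariant functions with $\|F\|_\infty\le1$ and $\omega_F(h)\le h$ for all $h$. Theorem~\ref{th:main} approximates all of them with error $O(n^{-1/N})$ from one set of $n$ neurons. A standard argument from the theory of $n$-widths \cite{Pinkus} gives the matching lower bound.

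\begin{proposition}\label{pr:lower}
Suppose that $\Omega$ contains an open set of signals on some $G\in\mathcal G$ with $N$ nodes. There is $c_0>0$ such that, for any $n$ and any $f_1,\dots,f_n\in L^1(\Omega)$, some $F\in\mathrm{Lip}$ has $L^1(\Omega)$ distance at least $c_0n^{-1/N}$ from their span.
\end{proposition}

\begin{proof}
Fix a closed cube $R$ in that open set on which the $N$ coordinates are distinct. Split it into $M\ge2n$ equal cubes $R_j$ whose side $\delta$ is of order $n^{-1/N}$. Let $\psi_j$ be the sup-norm distance to the complement of $R_j$, so that $\int\psi_j$ is a fixed multiple of $\delta^{N+1}$.

Consider the polytope of all $\gamma\in[-1,1]^M$ with $\sum_j\gamma_j\int_{R_j}f_r=0$ for every $r$. It contains $0$, so it has a vertex $\gamma$. At least $M-n\ge n$ coordinates of this vertex are $\pm1$. Put $\psi=\sum_j\gamma_j\psi_j$ and
\[
F(G',x')=\sum_{\sigma}\psi(x'\circ\sigma^{-1}),
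\]
where $\sigma$ runs over the $T$-equivalences from $G'$ to $G$. The summands have disjoint supports, since they correspond to different orderings of the coordinates. Hence $F\in\mathrm{Lip}$ and $F=\psi$ on $R$.

For any $f$ in the span, testing against $\sum_j\gamma_j\mathbf 1_{R_j}$ gives
\[
\|F-f\|_{L^1(\Omega)}\ge\sum_j\gamma_j^2\int\psi_j\ge c_0n^{-1/N}. \qedhere
\]
\end{proof}

\subsection{The variance is universal on connected graphs and time series}

We now identify the admissible graphs and their equivalences. Write $\mathcal N(i)$ for the set of neighbours of $i$.

\begin{proposition}\label{pr:var}
\begin{enumerate}
\item Let $G$ be undirected and connected with at least three nodes, and suppose it is not a star if $L$ is even. Then $G$ is admissible, and every signal with distinct values shows at least two patterns.
\item Let $L=1$. Between two such graphs, the variance-equivalences are exactly the isomorphisms if the graphs are unweighted. For weighted graphs and $m\le3$, they are exactly the isomorphisms up to a common scaling of the weights.
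\item Let $L=1$. The directed path on $N\ge2m-1$ nodes is admissible, and its only variance-equivalences with itself are the identity and time reversal. A series with distinct values shows two or more patterns unless it is monotone.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Condition (A1) holds because $\lambda_{j,0}=e_j$. The support of $\lambda_{i,1}$ contains $\mathcal N(i)$ if $L$ is odd, and every node at distance two from $i$ if $L$ is even. In the even case, if the support is $\{i\}$, then all neighbours of $i$ are leaves and $G$ is a star. So $\lambda_{i,1}\ne e_i$, which gives (A2).

Suppose $\lambda_{l,k}=e_j$ with $k\ge1$. The penultimate node of a walk of length $kL$ from $l$ then has $j$ as its only neighbour. Choose $j$ with no leaf as a neighbour: a leaf if $G$ has one, and any node otherwise. Then $e_j$ occurs only as $\lambda_{j,0}$, which gives (A3).

For a signal with distinct values, $\lambda_{i,0}(x)>\lambda_{i,1}(x)$ at the node with the largest value. The opposite holds at the node with the smallest value, so their patterns differ.

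2) Isomorphisms and scalings preserve the profile. For the converse, we recover the graph from its profile in a way that is unaffected by a positive factor. Write $\lambda\sim\lambda'$ if $w(\lambda,\lambda')>0$.

The support of $\lambda_{j,k}$ contains $j$ for even $k$ and $\mathcal N(j)$ for odd $k$. So $\lambda_{j,k}=e_i$ forces $j$ to be $i$ or a leaf attached to $i$. For such a leaf, $\lambda_{j,k}=\lambda_{i,k-1}$ for all $k\ge1$. Consequently, every form $\lambda\sim e_i$ is either some $\lambda_{i,k}$ or the unit vector of a leaf attached to $i$. In particular, $e_i\sim e_j$ exactly when $ij$ is a pendant edge.

If $j$ is the leaf of that edge, then $e_j$ occurs only once, and $\sum_\lambda w(e_j,\lambda)=m-1$. The form $e_i$ occurs at both $i$ and $j$. By (A2), each of the two nodes contributes at least $m-1$ to $\sum_\lambda w(e_i,\lambda)$. The leaf is thus the endpoint with the smaller sum, and the profile identifies all leaves and their edges.

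Now let $i$ have at least two neighbours. Consider the forms $\lambda\sim e_i$ that vanish at $i$ and are not unit vectors. They include $\lambda_{i,1}$, and each is some $\lambda_{i,k}$ with $k$ odd. The smallest of their supports is therefore $\mathcal N(i)$. This recovers all edges.

If $m\le3$, then $\lambda_{i,1}$ is the only such form. An equivalence then satisfies $\mathbf A_{\sigma(i)\sigma(j)}=\kappa_i\mathbf A'_{ij}$ for some $\kappa_i>0$. Symmetry and connectedness make all $\kappa_i$ equal.

3) The forms at node $i$ are $e_i,\dots,e_{i+m-1}$, and $e_1$ occurs only at node $1$, so the path is admissible. Here $e_i\sim e_j$ exactly when $0<|i-j|<m$. The maximal cliques of this relation are the windows of length $m$, and two windows share $m-1$ nodes exactly when they are consecutive. Reversal is an equivalence, so after composing with it if necessary, any equivalence fixes every window.

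Any two nodes $j<j'$ are separated by a window. If $j\ge m$, take the window ending at $j$. If $j<m$, the window starting at $j+1$ exists because $N\ge2m-1$. It either contains $j'$, or $j$ and $j'$ share no window. The equivalence therefore fixes every node.

Finally, if all windows have the same pattern, comparing consecutive windows shows that all increments $x_{j+1}-x_j$ have the same sign.
\end{proof}

Combining Theorem~\ref{th:main} with Propositions~\ref{pr:lower} and~\ref{pr:var} gives the following.

\begin{corollary}\label{co:main}
Let $m\ge2$, $L=1$, and let $T$ be the variance. Let $\mathcal G$ consist of all connected undirected unweighted graphs with $3$ to $N$ nodes. Every continuous isomorphism-invariant function on $\mathcal X$ is a limit of ordinal networks in $L^p(\mathcal X)$, $1\le p<\infty$. The best worst-case $L^1$ error over $\mathrm{Lip}$ with $n$ fixed activations has exact order $n^{-1/N}$.

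The same holds for time series of length $N\ge2m-1$, for reversal-invariant functions on the set of non-monotone series.
\end{corollary}

The restrictions on the target are necessary. Every neuron is invariant under isomorphisms. For a series with distinct values, reversal only renames the patterns, and a monotone series has entropy zero.

\subsection{The mean is universal on almost all graphs, but not on all}

Colour refinement starts with all nodes of one colour. It repeatedly replaces the colour of a node by the pair formed by that colour and the multiset of its neighbours' colours. Call an undirected unweighted graph with at least three nodes \emph{typical} if any two nodes have a common neighbour and colour refinement gives all nodes different colours.

The proportion of labelled graphs on $N$ nodes with the second property tends to one \cite{BES}. The first fails for a proportion of at most $N^2(3/4)^{N-2}$. So almost all graphs are typical.

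\begin{proposition}\label{pr:mean}
Let $L=1$. Every mean-equivalence between typical graphs is an isomorphism. Hence, on a finite family of typical graphs, Theorem~\ref{th:main} holds with the mean for all continuous isomorphism-invariant targets.
\end{proposition}

\begin{proof}
In a typical graph all degrees are at least two, and $\mathbf A^k$ has positive entries for $k\ge2$. So the forms $\lambda_{i,1}$ are exactly those that are not unit vectors and do not have full support.

Let $\sigma:V(G')\to V(G)$ be a mean-equivalence. Both profiles sum to $m|V(G)|$, so $\sigma$ preserves multiplicities. There is then a bijection $\alpha$ with $\sigma(\mathcal N'(i))=\mathcal N(\alpha(i))$ for all $i$, that is, $\mathbf A'_{ij}=\mathbf A_{\alpha(i)\sigma(j)}$. By symmetry, also $\alpha(\mathcal N'(i))=\mathcal N(\sigma(i))$.

If both $\alpha$ and $\sigma$ preserve the colours of one round, these identities show that both preserve those of the next. By induction, $\alpha(i)$ and $\sigma(i)$ have the same final colour. Hence $\alpha=\sigma$, and $\sigma$ is an isomorphism.
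\end{proof}

The hypothesis cannot simply be dropped. Our example uses the known fact that the list of neighbourhoods of a hexagon does not determine the graph \cite{HM}.

\begin{proposition}\label{pr:counter}
Let $m=2$, $L=1$, and let $T$ be the mean. Let $G$ consist of two hexagons $v_1\dots v_6$ and $v'_1\dots v'_6$ and a hub joined to all twelve of their nodes. The isomorphism-invariant function
\[
F(x)=\Big(\sum_{\{i,j\}\in E}x_ix_j\Big)^2
\]
is at positive $L^1$ distance from each of the following classes:
\begin{enumerate}
\item all ordinal networks;
\item all measurable functions of a single neuron;
\item all measurable functions of finitely many neurons whose activations are positive on $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give the hub the value $0.5$. Give the odd and even nodes the values $0.4$ and $0.1$ on the first hexagon, and $0.9$ and $0.6$ on the second. Let $R$ be the box of signals within $0.01$ of this one. On $R$, odd nodes have pattern $21$ and even nodes have pattern $12$. All embedding entries of the first hexagon are below $1/2$, and all those of the second are above $1/2$.

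Let $\beta$ exchange the values at $v_1$ and $v_3$, and let $\beta'$ exchange those at $v'_1$ and $v'_3$. Both maps preserve $R$ and its measure. The map $\beta$ exchanges the first entries at $v_1$ and $v_3$ and the second entries at $v_4$ and $v_6$. It changes no other embedding entry.

If $\rho(1/2)\le0$, then $\rho$ is negative on all entries of the first hexagon. If $\rho$ is positive on $[0,1]$, it is positive on all of them. In either case the weights there are additive in the entries, so $\beta$ preserves $Z_{12}$ and $Z_{21}$. Similarly, $\beta'$ preserves both if $\rho(1/2)\ge0$.

Every neuron is thus invariant on $R$ under $\beta$ or $\beta'$, and positive ones under both. So every $g$ in the three classes satisfies
\[
\Delta g(x):=g(x)-g(\beta x)-g(\beta'x)+g(\beta\beta'x)=0
\]
on $R$. The exchange $\beta$ adds $\delta=(x_{v_3}-x_{v_1})(x_{v_6}-x_{v_4})$ to the sum in $F$, and $\beta'$ adds the corresponding quantity $\delta'$. Hence $\Delta F=2\delta\delta'$, and
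\[
4\|F-g\|_{L^1(R)}\ge\int_R|2\delta\delta'|>0. \qedhere
\]
\end{proof}

\subsection{Nonlinear readouts}

\begin{theorem}\label{th:nonlin}
Let $\mu$ and $p$ be as in Theorem~\ref{th:main}(1), let $F:\mathcal X\to\R$ be continuous, and let $\epsilon>0$.
\begin{enumerate}
\item If $F$ is $T$-invariant, there are one activation $\rho$ and a continuous $\phi:\R\to\R$ with
\[
\|F-\phi(\CPE(\cdot\,;\rho))\|_{L^p(\mu)}<\epsilon .
\]
\item If $T$ is the mean and $F$ is variance-invariant, there are activations $\rho_1,\dots,\rho_n$, allowed to change sign, and a continuous $\phi:\R^n\to\R$ with
\[
\|F-\phi(\CPE(\cdot\,;\rho_1),\dots,\CPE(\cdot\,;\rho_n))\|_{L^p(\mu)}<\epsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose the bins and the inputs $z_Q$ as in the proof of Theorem~\ref{th:main}. Below, $c$ and $c'$ are configurations of resolved inputs.

1) If $S_c\not\propto S_{c'}$, then $\chi_{S_c}$ takes the values $1$ and $0$ at $c$ and $c'$. By Lemma~\ref{le:iso}, $\Phi_c$ and $\Phi_{c'}$ are different functions. They are analytic on the connected set $U$, so they differ almost everywhere. Choose one $u\in U$ that separates all these finitely many pairs.

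There is then a continuous $\phi$ with $|\phi|\le\|F\|_\infty$ and $\phi(\Phi_c(u))=F(z_Q)$ whenever $S_c\propto Q$. By Lemmas~\ref{le:limit} and~\ref{le:rigid} and bounded convergence, \eqref{eq:err} holds for $g=\phi(\CPE(\cdot\,;\rho_{u,\eta}))$ once $\eta$ is small. Now take $h$ small.

2) Let $U'=\{u_1<\dots<u_B\}$, with no sign condition. Let $\ell_i(u)$ be the mean of the $m$ heights at node $i$ of $c$. On $U'$, the pattern weights are sums of the $|\ell_i|$, and $S_c=\sum_i|\ell_i|$. Define $\ell'_i$ in the same way for $c'$. Let $U''$ be $U'$ with the zero sets of these linear forms removed, for all resolved configurations.

We claim that if $\Phi_c=\Phi_{c'}$ on $U''$, then the variance totals \eqref{eq:Svar} of $c$ and $c'$ are proportional.

On each component $D$ of $U''$, the pattern weights are linear, and each is zero or positive. The height $u_*$ given by (A3) occurs in exactly one $\ell_i$, so the proof of Lemma~\ref{le:rigid}(1) gives $q_c=0$. Lemma~\ref{le:iso} for the pair $\{c,c'\}$ then shows that $S_{c'}/S_c$ is constant on $D$.

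The $\ell_i$ that contains $u_*$ is linearly independent of any other one. So $S_c$ vanishes only on a subspace of codimension at least two, whose complement in $U'$ is connected. On this complement $S_{c'}/S_c$ is continuous and takes finitely many values. Hence, for some $\kappa>0$,
\[
\sum_i|\ell'_i|=\kappa\sum_i|\ell_i|\quad\text{on }U'.
\]
Each of these linear forms takes the value $1$ at $\mathbf 1=(1,\dots,1)$. So distinct ones have distinct zero sets, and each zero set meets $U'$. Take a point of $U'$ at which only one of them, $\ell$, vanishes. There the derivative of $S_c$ in the direction $\mathbf 1$ jumps by $2\,\#\{i:\ell_i=\ell\}$. Thus every $\ell$ occurs $\kappa$ times as often in $c'$ as in $c$. Since $\ell_i$ lists the bins of node $i$ with their multiplicities, it determines the contribution of that node to \eqref{eq:Svar}. This proves the claim.

Consequently, finitely many points $u^{(r)}\in U''$ separate all pairs with non-proportional variance totals. Choose the inputs $z_Q$ according to variance totals, and let $\phi$ send $(\Phi_c(u^{(r)}))_r$ to the corresponding $F(z_Q)$, with $|\phi|\le\|F\|_\infty$. On $U''$ we have $S_c>0$, so the neurons converge to these values by \eqref{eq:stair}. We conclude as in part 1, using Lemma~\ref{le:rigid}(2) for the variance.
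\end{proof}

By Proposition~\ref{pr:var}, part 2 covers all the graphs and time series of Corollary~\ref{co:main}. Proposition~\ref{pr:counter} shows that it needs all three of its ingredients: a nonlinear readout, more than one neuron, and activations that are not all positive.

\subsection{Average entropies distinguish populations}

Roy et al.\ apply $\CPE_G$ mainly by comparing its values on two groups of signals. The linear readout shows that such comparisons can reveal any invariant difference.

\begin{corollary}\label{co:two}
Let $P$ and $P'$ be probability measures on $\Omega\setminus\mathcal E$. Suppose that
\[
\int\CPE(z;\rho)\,dP(z)=\int\CPE(z;\rho)\,dP'(z)
\]
for every smooth activation that is positive on $[0,1]$. Then $P$ and $P'$ induce the same law on $T$-equivalence classes of inputs. In particular, two inputs in $\Omega\setminus\mathcal E$ with the same entropy for all such activations are related by a $T$-equivalence.
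\end{corollary}

\begin{proof}
Theorem~\ref{th:main}(1) with $\mu=P+P'$ and $p=1$ gives $\int F\,dP=\int F\,dP'$ for every continuous $T$-invariant $F$. These are the continuous functions on the compact metric space of equivalence classes, so they determine a law on it. The last claim is the case of point masses.
\end{proof}

By contrast, $PE_G$ cannot distinguish a population of signals from a rescaled copy of it \cite{FTE}.

\section{Discussion}

The earlier theory showed that $\CPE_G$ can reproduce $PE_G$. We have shown that linear combinations of its values can approximate any continuous invariant of a signal and a connected graph, at the best order available to a fixed set of features. One layer suffices, and so does the shortest pattern length $m=2$. The activations in Theorem~\ref{th:main}(3) do not depend on the target, so only the output coefficients have to be fitted.

The proofs also bear on interpretability, which Roy et al.\ identify as the main weakness of the method. With positive activations, the mean sees the amplitudes pooled within each pattern. The variance also sees which amplitudes belong to the same node. The mean recovers this information through the absolute value in its weight, but only when the activation changes sign. This is a structural difference between the hyperbolic tangent and the exponential or sigmoid activations.

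These results have limits. They concern finite families of graphs, and the constants may grow quickly with the family. We do not bound the output coefficients or the steepness of the activations, so we make no claim about numerical stability or training. The exceptional set contains the signals with repeated values, which matters for coarsely quantised data. Some exceptional set is unavoidable, since every neuron vanishes on constant signals. The lower bound applies to features fixed before the target is known, and it does not exclude better rates for activations adapted to the target. We report no experiments.

\section{Conclusions and Future Work}

This work answers the universal approximation question raised in \cite{Roy} for $\CPE_G$ as originally defined. The variance statistic is universal with a linear readout on all connected graphs with at least three nodes. The mean has this property on almost all graphs, and it regains universality on the rest with sign-changing activations and a nonlinear readout.

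Three questions remain. The first is whether smoother targets admit the classical faster rates. The second is how large the output coefficients must be. The third is which targets can be approximated with a number of neurons that does not grow with the graph.

\end{document}
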